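\documentclass[10pt,prl,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,braket,hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Finding the optimal number of measurements for entanglement detection of random states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement has to be verified before it can be used, preferably from a few expectation values.
Neural networks can search for good measurements in small systems, but they do not tell us how well the best measurements would do.
Here we answer this question, up to a constant factor, for random bipartite states with an environment of dimension $k$.
We prove that order $k^{4/3}$ fixed observables are necessary, where the previous lower bounds were at most linear in $k$. The same order is sufficient once the local dimensions exceed a constant times $k^{1/3}$.
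For uniformly random states of two $d$-level systems, the optimum is therefore of order $d^{8/3}$.
We also show that three adaptive rounds reduce this number to $4d^2+2$, and that for cylindrically symmetric states it need not grow with $d$ at all.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A state of two quantum systems is `separable' if it is a mixture of product states, and `entangled' otherwise. Quantum communication, computation and metrology all draw on entangled states, so experiments need reliable ways of recognizing them \cite{horodecki,guhne}. Even when the density matrix is known, deciding separability is NP-hard \cite{gurvits}. In the lab the density matrix is not known, and a test that is correct on every state needs as many single-copy observables as full tomography \cite{lu,carmeli}.

One can ask for less. An `entanglement witness' never flags a separable state, but it may miss some entangled ones. Its quality is measured by its recall, i.e., the fraction of entangled states that it detects. The question is then how many measurements a high recall takes, and which ones they should be.

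Many approaches have been tried. These include families of witnesses \cite{zhu,gruber}, random measurements \cite{szangolies} and neural networks \cite{roik,koutny,garcia}. Yosefpor, Mostaan and Raeisi \cite{ymr} trained an autoencoder whose code layer consists of $m$ linear measurements, and obtained semi-optimal measurements for two qubits. They left open the limits of this idea and its extension to higher dimensions.

The closest general result is due to Liu, Liu, Chen and Ma \cite{liu}. They showed that $\Omega(k/\ln k)$ observables are needed for a random state with an environment of dimension $k$. An inscribed-ball argument, recently given for the detection of magic \cite{magic}, yields $\Omega(k)$, and it applies to entanglement through the separable ball of Gurvits and Barnum \cite{gb}. For uniformly random states of two $d$-level systems, these bounds leave the whole range between $d^2$ and $d^4$ open.

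In this article, we close this gap and show that the optimal number of fixed measurements is of order $k^{4/3}$. The main work is the lower bound. It holds for all observables and all post-processing, and so for any witness built on a linear code layer, however it is trained. The bound is attained by tomography of a small corner of the density matrix. We then show that adaptive measurements outperform every fixed choice, and finally we consider symmetric states. Table \ref{tab} summarizes the results.

\begin{table}[b]
\centering
\begin{tabular}{ll}
\hline\hline
Measurements & Number\\
\hline
Full tomography & $d^4-1$\\
Fixed, earlier lower bound \cite{liu} & $\Omega(d^2/\ln d)$\\
Fixed, inscribed-ball bound \cite{gb,magic} & $\Omega(d^2)$\\
Fixed, optimal (this work) & $\Theta(d^{8/3})$\\
Three adaptive rounds (this work) & $4d^2+2$\\
\hline\hline
\end{tabular}
\caption{Number of expectation values for detecting the entanglement of a uniformly random state of two $d$-level systems, with a recall that tends to one as $d$ grows.}
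\label{tab}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We consider two systems of dimensions $d_A$ and $d_B$, and write $d=\min(d_A,d_B)$. The systems and a $k$-dimensional environment are in a Haar-random pure state. Mathematically, the state of the two systems is then
\begin{equation}
\rho=ZZ^\dagger/\tr(ZZ^\dagger),
\end{equation}
where $Z$ is a $d_Ad_B\times k$ standard Gaussian matrix, i.e., its entries are independent complex Gaussians with mean zero and $\E|Z_{ij}|^2=1$. The choice $k=d_Ad_B$ gives the uniform (Hilbert--Schmidt) distribution over all density matrices \cite{zs}.

As in Refs.~\cite{ymr,liu}, a measurement returns an exact expectation value $\tr(O_i\rho)$. We say that the observables $O_1,\dots,O_m$ detect $\rho$ if no separable state has the same $m$ expectation values. No witness based on these data can flag any other state. Let $p$ be the probability that $\rho$ is detected. This is the best possible recall multiplied by the probability that $\rho$ is entangled.

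Our main result is that there are universal constants $0<c_0\le1$ and $C_0\ge2$ with the following two properties.

(I) For all $d_A$, $d_B$ and $k$, any $m$ fixed observables with $m+1\le c_0k^{4/3}$ have
\begin{equation}\label{eq:lower}
p\le\exp\Big[-\frac{k^2}{625(k+m+1)}\Big]\le e^{-k^{2/3}/1250}.
\end{equation}

(II) If $d\ge C_0k^{1/3}$, there are explicit product observables with
\begin{equation}\label{eq:upper}
m=\lceil C_0k^{1/3}\rceil^4,\qquad p\ge1-e^{-k}.
\end{equation}

For $d_A=d_B$, the condition in (II) covers, up to a constant factor, every $k$ for which the state is typically entangled.

Property (II) follows quickly from the main theorem of Aubrun, Szarek and Ye \cite{asy}. It gives constants $c_1,c_2>0$ such that, for $k\le c_1r^3$, a random state of two $r$-level systems is separable with probability at most $2e^{-c_2r^3}$. Take $C_0^3\ge\max(1/c_1,2/c_2)$ and $r=\lceil C_0k^{1/3}\rceil$. We measure the $r^4$ observables $G_i\otimes G_j$, where the $G_i$ are a basis of the Hermitian operators on the first $r$ levels. These determine the corner $\Pi\rho\Pi$, where $\Pi$ projects on the first $r$ levels of both systems. Since $\Pi Z$ is again standard Gaussian, the normalized corner is a random state with the same $k$. It is entangled with probability at least $1-2e^{-2k}\ge1-e^{-k}$. The corner of a separable state is separable, which proves (II).

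%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now turn to (I). Let $\mathbb H$ be the real space of Hermitian operators on the two systems, with $\ip XY=\tr(XY)$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm, both of matrices and of linear maps between spaces of matrices. A contraction is a map of operator norm at most one. The letter $C$ denotes universal constants that may change from line to line.

We use three standard facts about Gaussians. First, let $a$ be a standard Gaussian vector, $\hat a=\ket a\!\bra a-I$, and $f$ a Hermitian matrix. Then $\ip f{\hat a}$ is a weighted sum of independent centered exponential variables, so it has mean zero and
\begin{equation}\label{eq:mom}
\begin{split}
\E\ip f{\hat a}^2&=\|f\|^2,\\
\E\ip f{\hat a}^4&=3\|f\|^4+6\tr f^4\le9\|f\|^4 .
\end{split}
\end{equation}
Second, a matrix $g$ whose entries are polynomials of degree at most $n$ in Gaussian variables satisfies
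\begin{equation}\label{eq:hyper}
\big(\E\|g\|^4\big)^{1/2}\le3^n\,\E\|g\|^2 .
\end{equation}
This is hypercontractivity \cite{janson}, extended from scalars to matrices by Minkowski's inequality. Third, a $1$-Lipschitz function of $Z$ exceeds its mean by more than $t$ with probability at most $e^{-t^2}$. The same bound holds for the probability that $Z$ is farther than $t$ from a given set of probability at least $1/2$ \cite{ledoux}.

Let $V$ be the real span of $I,O_1,\dots,O_m$, and let $M=\dim V\le m+1$. The normalized linear witnesses that can be evaluated from the data form the convex set
\begin{equation}
\begin{split}
K=\{W\in V:\ &\tr W=1,\\
&\bra{a,b}W\ket{a,b}\ge0\ \text{for all }a,b\}.
\end{split}
\end{equation}
The data of separable states form a compact convex set. By the separating hyperplane theorem, $\rho$ is detected exactly when $\tr(W\rho)<0$ for some $W\in K$. For every $W\in K$, the partial traces $W_A=\tr_BW$ and $W_B=\tr_AW$ are density matrices. Also $\|W\|\le1$, which is the dual form of the separable ball \cite{gb,liu}.

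Let $z_1,\dots,z_k$ be the columns of $Z$, and let $\zeta_s$ be the orthogonal projection of $\hat z_s$ on $V$. By Eq.~\eqref{eq:mom}, the $\zeta_s$ are independent random vectors in $V$ with mean zero and identity covariance. With $\xi=k^{-1/2}\sum_s\zeta_s$, every $W\in K$ satisfies
\begin{equation}\label{eq:value}
\tr(WZZ^\dagger)=k+\sqrt k\,\ip W\xi .
\end{equation}
Let $W_*\in K$ minimize $\ip W\xi$, so that it is the best witness for the observed data. Here and below, ties are broken measurably. The core of the proof is the estimate
\begin{equation}\label{eq:width}
\big|\E\ip{W_*}\xi\big|\le CM^{3/8}\qquad\text{for }M\le k^2 .
\end{equation}
Note that $\|W_*\|\le1$ alone gives $M^{1/2}$, which corresponds to the earlier bound $\Omega(k)$.

The idea is as follows. After one system is projected on a random vector, a witness becomes a positive operator on the other system. For the average witness $\sigma=\E W_*\in K$, this operator has only a few large eigenvalues. We show first that only a small part of the data can lie on the large eigenvalues for both systems at once. We show next that the rest of the data is of little use to any witness. The two statements are then combined over all scales.

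For $X\in\mathbb H$ and a standard Gaussian vector $a\in\mathbb C^{d_A}$, define two operators on system $B$,
\begin{equation}
X_a^\pm=(\bra a\otimes I)X(\ket a\otimes I)\pm X_B ,
\end{equation}
where $X_B=\tr_AX$. We have $\tr(X^-_ae)=\ip X{\hat a\otimes e}$ for Hermitian $e$. Therefore Eq.~\eqref{eq:mom} gives $\E_aX_a^-=0$ and
\begin{equation}\label{eq:iso}
\begin{split}
\E_a\tr(X_a^-Y_a^-)&=\ip XY,\\
\E_a\tr(X_a^+Y_a^+)&=\ip XY+4\ip{X_B}{Y_B}.
\end{split}
\end{equation}
For $W\in K$, the operator $W_a^-$ is the difference of two positive operators whose sum is $W_a^+$. The trace $\tr W_a^+=\bra aW_A\ket a+1$ has mean $2$ and second moment at most $5$.

Fix an integer $r\ge1$. Let $P_a$ project on eigenvectors of $\sigma_a^+$ belonging to its $r$ largest eigenvalues, with $P_a=I$ if $r\ge d_B$. Writing $P_a^\perp=I-P_a$, we have
\begin{equation}\label{eq:eig}
0\le P_a^\perp\sigma_a^+P_a^\perp\le\frac{\tr\sigma_a^+}{r}\,I .
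\end{equation}
Define a linear map $T_A$ on $\mathbb H$ by
\begin{equation}
\ip X{T_AY}=\E_a\tr(X_a^-P_aY_a^-P_a).
\end{equation}
Define $T_B$ in the same way with the systems exchanged, using an independent Gaussian vector $b\in\mathbb C^{d_B}$. By Eq.~\eqref{eq:iso}, both maps are contractions. They depend on $r$ and $\sigma$, but not on $Z$.

The first step is the bound
\begin{equation}\label{eq:unc}
\|T_BT_A\|^2\le9r^4 ,
\end{equation}
which does not involve the dimensions. As in the uncertainty principle of Donoho and Stark \cite{ds}, we obtain it from an integral kernel. Let $e_\alpha(a)$ be an orthonormal basis of the Hermitian operators supported on $P_a$. It has at most $r^2$ elements. Let $f_\beta(b)$ be the corresponding basis on system $A$. The map
\begin{equation}
(U_AX)_\alpha(a)=\ip X{\hat a\otimes e_\alpha(a)}
\end{equation}
is a contraction from $\mathbb H$ to square-integrable functions of $(\alpha,a)$, and $T_A=U_A^\dagger U_A$. Likewise $T_B=U_B^\dagger U_B$. The kernel of $U_BU_A^\dagger$ is $\ip{f_\beta(b)\otimes\hat b}{\hat a\otimes e_\alpha(a)}$. Hence
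\begin{equation}
\begin{split}
\|T_BT_A\|^2&\le\|U_BU_A^\dagger\|^2\\
&=\sum_{\alpha,\beta}\E_{a,b}\,\ip{f_\beta(b)}{\hat a}^2\ip{e_\alpha(a)}{\hat b}^2 .
\end{split}
\end{equation}
Conditioning on $b$, Eq.~\eqref{eq:mom} gives $\E\ip{f_\beta(b)}{\hat a}^4\le9$, and similarly for the other factor. By the Cauchy--Schwarz inequality each term is at most $9$, which proves Eq.~\eqref{eq:unc}.

The second step controls what $T_A$ discards. Let $M\le k^2$, let $R:V\to\mathbb H$ be any contraction that does not depend on $Z$, and put $\mu=\|R\|^2\le M$. We claim that
\begin{equation}\label{eq:tail}
\big|\E\ip{W_*}{(1-T_A)R\xi}\big|^2\le C\Big(\frac\mu r+M^{1/4}\mu^{1/2}\Big).
\end{equation}
By symmetry, the same then holds for $T_B$.

To see this, define for $x,X\in V$
\begin{equation}
\begin{split}
F_a(x)&=\tfrac12P_a^\perp\,(Rx)_a^-\,(I+P_a),\\
q(X,x)&=\E_a\tr\big[X_a^+F_a(x)F_a(x)^\dagger\big].
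\end{split}
\end{equation}
The real function $q$ is linear in $X$ and quadratic in $x$. We have $\|F_a(x)\|\le\|(Rx)_a^-\|$ and
\begin{equation}
F_a(x)+F_a(x)^\dagger=(Rx)_a^--P_a(Rx)_a^-P_a .
\end{equation}
It follows that $\ip W{(1-T_A)Rx}=2\,\mathrm{Re}\,\E_a\tr[W_a^-F_a(x)]$. A positive operator $N$ satisfies $|\tr(NF)|^2\le\tr N\,\tr(NFF^\dagger)$. We apply this to the two positive operators that make up $W_a^-$, and then use Cauchy--Schwarz over these two terms and over $a$. For $W\in K$ the result is
\begin{equation}\label{eq:cs}
\begin{split}
\ip W{(1-T_A)Rx}^2&\le4\,(\E_a\tr W_a^+)\,q(W,x)\\
&=8\,q(W,x).
\end{split}
\end{equation}
So it is enough to bound $\E q(W_*,\xi)$. For fixed $X$, let $\bar q(X)=\E q(X,\xi)$. Since $\bar q$ is linear and $\E W_*=\sigma$,
\begin{equation}\label{eq:split}
\E q(W_*,\xi)=\bar q(\sigma)+\E\big[q(W_*,\xi)-\bar q(W_*)\big].
\end{equation}

For the first term, take an orthonormal basis $v_i$ of $V$ and write $Y_i=Rv_i$ and $F_{i,a}=F_a(v_i)$. Then $\sum_i\|Y_i\|^2=\mu$. Since $\xi$ has identity covariance, $\bar q(\sigma)=\sum_iq(\sigma,v_i)$. Equation~\eqref{eq:eig}, Cauchy--Schwarz and Eq.~\eqref{eq:hyper} give
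\begin{equation}\label{eq:mean}
\bar q(\sigma)\le\frac1r\sum_i\E_a\big[\tr\sigma_a^+\,\|Y_{i,a}^-\|^2\big]\le\frac{9\sqrt5\,\mu}r .
\end{equation}

For the second term, take a basis $X_1,\dots,X_M$ of $V$ that is orthonormal for the inner product $\E_a\tr(X_a^+Y_a^+)$. By Eq.~\eqref{eq:iso}, the coordinate vector of any $W\in K$ in this basis has length at most $\sqrt5$. The second term of Eq.~\eqref{eq:split} is therefore at most
\begin{equation}\label{eq:fluct}
\Big(5\sum_l\Var q(X_l,\xi)\Big)^{1/2}.
\end{equation}
The quadratic form $q(X_l,\cdot)$ has the symmetric matrix $\mathrm{Re}\,t_{lij}$, where
\begin{equation}
t_{lij}=\E_a\tr\big(X_{l,a}^+F_{i,a}F_{j,a}^\dagger\big).
\end{equation}
Insert $\xi=k^{-1/2}\sum_s\zeta_s$ into this form. This gives one term for each $s$ and one for each pair $s<s'$. All these terms are uncorrelated, because the $\zeta_s$ are independent and centered. Hence
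\begin{equation}\label{eq:var}
\sum_l\Var q(X_l,\xi)\le\frac1k\sum_l\E q(X_l,\zeta_1)^2+2\sum_{l,i,j}|t_{lij}|^2 .
\end{equation}
By Bessel's inequality and Eq.~\eqref{eq:hyper},
\begin{equation}
\sum_lq(X_l,x)^2\le\E_a\|F_a(x)F_a(x)^\dagger\|^2\le81\|Rx\|^4 .
\end{equation}
Equation~\eqref{eq:hyper} also gives $\E\|R\zeta_1\|^4\le81\mu^2$. So the first term on the right of Eq.~\eqref{eq:var} is at most $81^2\mu^2/k$. This is at most $81^2\sqrt M\mu$, because $\mu\le M\le k\sqrt M$.

To bound the last sum in Eq.~\eqref{eq:var}, let $a'$ be an independent copy of $a$. With a bar for complex conjugation, define
\begin{equation}
\begin{gathered}
\mathcal X=\sum_lX_{l,a}^+\otimes\overline{X_{l,a'}^+},\qquad
\mathcal Y=\sum_iY_{i,a}^-\otimes\overline{Y_{i,a'}^-},\\
\mathcal F=\sum_iF_{i,a}\otimes\overline{F_{i,a'}} .
\end{gathered}
\end{equation}
Orthonormality of the $X_l$ gives $\E\|\mathcal X\|^2=M$. Since $R$ is a contraction,
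\begin{equation}
\E\|\mathcal Y\|^2=\sum_{i,j}\ip{Y_i}{Y_j}^2=\|R^\dagger R\|^2\le\mu .
\end{equation}
The matrix $\mathcal F$ is $\mathcal Y$ multiplied on both sides by contractions, so $\|\mathcal F\|\le\|\mathcal Y\|$. As $\mathcal Y$ is a polynomial of degree four, Cauchy--Schwarz and Eq.~\eqref{eq:hyper} give
\begin{equation}
\begin{split}
\sum_{l,i,j}|t_{lij}|^2&=\E\tr(\mathcal X\mathcal F\mathcal F^\dagger)\le\E\big[\|\mathcal X\|\,\|\mathcal Y\|^2\big]\\
&\le81\sqrt M\,\mu .
\end{split}
\end{equation}
Thus the quantity in Eq.~\eqref{eq:fluct} is at most $CM^{1/4}\mu^{1/2}$. Together with Eqs.~\eqref{eq:cs}--\eqref{eq:mean} and Jensen's inequality, this proves Eq.~\eqref{eq:tail}.

The third step combines the scales. Let $J\ge0$ be the smallest integer with $2^{4J}\ge M$, so that $2^J\le2M^{1/4}$. Let $T_A^{(j)}$ and $T_B^{(j)}$ be the maps above for $r=2^j$. Start from the inclusion $R_{J+1}:V\to\mathbb H$ and set
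\begin{equation}
R_j=T_B^{(j)}T_A^{(j)}R_{j+1},\qquad j=J,\dots,0 .
\end{equation}
Each $R_j$ is a contraction with $\|R_j\|^2\le9\cdot2^{4j}$. This follows from Eq.~\eqref{eq:unc} for $j\le J$, and from the choice of $J$ for $j=J+1$. We have
\begin{equation}
\begin{split}
R_{j+1}-R_j={}&(1-T_A^{(j)})R_{j+1}\\
&+(1-T_B^{(j)})T_A^{(j)}R_{j+1}.
\end{split}
\end{equation}
Equation~\eqref{eq:tail} applies to both terms, with $r=2^j$ and $\mu\le144r^4$. Its right-hand side is then at most $C(r^3+M^{1/4}r^2)\le CM^{1/4}r^2$. The remainder obeys $|\E\ip{W_*}{R_0\xi}|\le\|R_0\|\le3$. Summing over $j$,
\begin{equation}
\big|\E\ip{W_*}\xi\big|\le3+CM^{1/8}\sum_{j=0}^J2^j\le CM^{3/8},
\end{equation}
which is Eq.~\eqref{eq:width}.

It remains to turn this average into a probability. Assume $M\le c_0k^{4/3}$, which implies $M\le k^2$. Put $h=-\ip{W_*}\xi$. The normalized identity $W_0$ lies in $K$, so $h\ge-\ip{W_0}\xi$, and the negative part of $h$ has mean at most one. Its positive part therefore has mean at most $CM^{3/8}\le Cc_0^{3/8}\sqrt k$. We fix $c_0$ so small that Markov's inequality gives $h\le\sqrt k/2$ with probability at least $3/4$. By Eq.~\eqref{eq:value}, this event means that
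\begin{equation}\label{eq:good1}
\tr(WZZ^\dagger)\ge k/2\quad\text{for all }W\in K.
\end{equation}

For $X\in V$ with $\|X\|=1$, the function $\|XZ\|$ is $1$-Lipschitz in $Z$ and has mean at most $\sqrt k$. It exceeds $\sqrt k+2\sqrt M$ with probability at most $e^{-4M}$. The unit sphere of $V$ has a $1/2$-net of at most $5^M$ points, and the maximum over the sphere is at most twice the maximum over the net. So with probability at least $1-5^Me^{-4M}>3/4$, all $W\in K$ satisfy
\begin{equation}\label{eq:good2}
\|WZ\|\le2\sqrt k+4\sqrt M\le5\sqrt{k+M}.
\end{equation}
The set of matrices $Z$ that obey both Eqs.~\eqref{eq:good1} and \eqref{eq:good2} has probability at least $1/2$. Let $Z$ be in this set, and let $\|\Delta\|\le t=k/(25\sqrt{k+M})$. For every $W\in K$,
\begin{equation}
\begin{split}
\tr\big[W(Z+\Delta)(Z+\Delta)^\dagger\big]&\ge\frac k2-2t\|WZ\|-t^2\\
&\ge\frac k2-\frac{2k}5-\frac k{625}>0 .
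\end{split}
\end{equation}
Thus no matrix within distance $t$ of the set gives a detected state. It follows that $p\le e^{-t^2}$, which completes the proof of (I).

For example, uniformly random states of two $d$-level systems have $k=d^2$, and (II) applies for all large $d$. The optimal number of measurements is then of order $d^{8/3}$, and it is attained by looking at only about $d^{2/3}$ levels of each system. Training a linear code layer can save at most a constant factor over this choice. Also, a measurement in a complete basis supplies at most $d^2$ expectation values. So any fixed set of bases, local or not, needs $\Omega(d^{2/3})$ members to reach a constant recall.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A code layer applies the same measurements to every state. The bound (I) can be beaten if later measurements may depend on earlier results. Let $k=r^2$ with $r\le d$, which includes the uniform distribution. We show that $4k+2$ measurements in three rounds detect $\rho$ with a probability that tends to one as $k$ grows.

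The protocol uses the Krylov vectors of the Lanczos method \cite{lanczos} to find a negative direction of the partial transpose, denoted by $\Gamma$ \cite{ppt}. The polynomial test behind it is that of the moment criteria \cite{yu}, whose thresholds for random states were found in Ref.~\cite{lancien}.

Let $\rho_r$ be the normalized corner on $r$ levels of each system, and let $H=k\rho_r^\Gamma-I$. Choose a Haar-random unit vector $\phi\in\mathbb C^r\otimes\mathbb C^r$. The real and imaginary parts of the $k$ entries of $(\Pi\rho\Pi)^\Gamma\phi$ are linear in $\rho$, so they are expectation values. In the first round we measure them together with $\tr(\Pi\rho)$, and obtain $H\phi$. In the second round, $2k$ more measurements give $H^2\phi$ in the same way. In the third round we measure
\begin{equation}
W=(\ket\psi\!\bra\psi)^\Gamma,\qquad\psi=(H^2-H)\phi ,
\end{equation}
which is non-negative on all separable states. The result has the sign of $\bra\phi g(H)\ket\phi$, where
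\begin{equation}
g(x)=(1+x)(x^2-x)^2=x^5-x^4-x^3+x^2 .
\end{equation}

Aubrun \cite{aubrun} proved that, for a square standard Gaussian matrix $Z$ of size $k=r^2$, the eigenvalue distribution of $(ZZ^\dagger)^\Gamma/k-I$ converges in probability to the semicircle law on $[-2,2]$. He also proved that the extreme eigenvalues converge to $\pm2$. Since $\tr(ZZ^\dagger)/k^2\to1$, the same holds for $H$. The semicircle law has second moment $1$, fourth moment $2$ and vanishing odd moments, so $\tr g(H)/k\to-1$. Given $H$, the number $\bra\phi g(H)\ket\phi$ has mean $\tr g(H)/k$ and variance at most $\|g(H)\|^2/k^2$, which tends to zero. The last measurement is therefore negative with a probability that tends to one. By (I), any $4k+2$ fixed measurements have $p\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Prior knowledge can help even more. Reference~\cite{ymr} found numerically that cylindrical symmetry improves the detection for two qubits. For two spins with $d$ levels each, invariance under joint rotations about the $z$-axis means that $\rho$ is block diagonal. The block with label $s$ is spanned by the vectors $\ket{i,j}$ with $i+j=s$, where $0\le i,j<d$. We show that for a uniformly random state with this symmetry, and any $1\le n\le d/2$, there are fixed measurements with
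\begin{equation}\label{eq:sym}
m=3n+1,\qquad p\ge1-n^{-1/3}.
\end{equation}

For $s=1,3,\dots,2n-1$ we test the inequality
\begin{equation}\label{eq:minor}
|\bra{0,s}\rho\ket{s,0}|^2\le\bra{0,0}\rho\ket{0,0}\bra{s,s}\rho\ket{s,s}.
\end{equation}
It holds for separable states, because it says that a principal minor of $\rho^\Gamma$ is non-negative. These tests use $3n+1$ real expectation values. For two qubits, the single test $s=1$ is the whole partial transpose criterion \cite{ppt}, so it classifies every symmetric state correctly.

To compute $p$, write $\rho\propto\bigoplus_sZ_sZ_s^\dagger$ with independent square standard Gaussian matrices $Z_s$. This gives the uniform distribution, since the joint density of the blocks $Z_sZ_s^\dagger$ depends only on the total trace. Before normalization, Eq.~\eqref{eq:minor} reads $y_su_s\le xw_s$. Here $x$ and $y_s$ are unit exponential variables, $u_s$ is a gamma variable of shape $s+1$, and $w_s$ is a gamma variable of shape at most $2s+1$. The left-hand side arises as the squared inner product of two rows of $Z_s$. All these variables are independent, because the labels $0$, $s$ and $2s$ are all different as $s$ runs over odd numbers.

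Given $x$, the tests are thus independent. Since $\E(w_s/u_s)\le(2s+1)/s\le3$, Jensen's inequality shows that each is violated with probability $\E e^{-xw_s/u_s}\ge e^{-3x}$. Hence
\begin{equation}
\begin{split}
1-p&\le\int_0^\infty e^{-x}(1-e^{-3x})^n\,dx\\
&\le\int_0^\infty e^{-nv^3}dv\le n^{-1/3},
\end{split}
\end{equation}
where $v=e^{-x}$. This proves Eq.~\eqref{eq:sym}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In conclusion, we showed that order $k^{4/3}$ fixed measurements are necessary and sufficient to detect the entanglement of a random state with an environment of dimension $k$, provided that $d\ge C_0k^{1/3}$. On a fundamental level, this sets the limit of any search for informative fixed measurements. On a practical level, it shows that a small corner of the density matrix is already optimal up to a constant, while adaptivity and symmetry give savings that grow with the dimension.

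As a side result, we can apply (I) to full tomography of two $d$-level systems, where $m+1=d^4$. It shows that a random state is separable with high probability once $k\ge c_0^{-3/4}d^3$. Reference~\cite{asy} placed this threshold between the orders $d^3$ and $d^3\log^2d$, and asked whether the logarithm is needed. It is not.

Our results concern the scaling with the dimension. The constants are not optimized, and they do not sharpen the numerical percentages of Ref.~\cite{ymr} for general two-qubit states. We also counted exact expectation values, and not copies of the state or classical computing time. In particular, (II) still requires a separability test on the corner.

It would be interesting to find the optimal number of fixed measurements when one system has far fewer than $k^{1/3}$ levels. It also remains open how much adaptivity helps for $d^2\ll k\ll d^3$, where the partial transpose no longer detects typical states.

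\end{document}
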